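# Restructuring events of force chains under load redistribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverted continuous damage model of granular force chains predicts that the number of restructuring events of size $s$ falls off as $1/s$. This law was derived for independent chains in an infinitely stiff machine, and it was attributed to the absence of load redistribution. We prove that it survives when $N$ chains share the load, at every finite machine stiffness down to pure force control. Hertzian contacts, gradual creation of chains and chain-dependent disorder are allowed. The interaction removes exactly one chain from the statistics. Above a logarithmic size the mean number of events is asymptotically $(N-1)/s$, and the event sizes are jointly those of $N-1$ independent chains up to logarithmic shifts. A second bound, valid for all sizes and for fragile as well as ductile chains, shows that the effect of redistribution does not grow with the number of simultaneously created chains.

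---

A confined granular packing transmits an external load along chains of contacts [1], and it stiffens strongly under compression [2]. Hidalgo, Grosse, Kun, Reinhardt and Herrmann [3] described the chains by inverting the continuous damage fiber bundle model [4]: a chain that reaches its threshold becomes stiffer and draws a new threshold. When stiffness and strength grow at the same rate, they obtained a mean stress with a simple pole at a critical strain, and an event size distribution $D(s)=1/s$ per chain. Their acoustic measurements gave the exponent $1.15\pm0.05$. The model is discussed further in Ref. [5].

That derivation assumes a fixed number of chains and a perfectly imposed strain, so that the chains do not interact. Gradual creation of chains was treated by simulation. The agreement with experiment was read as evidence that load is not redistributed. There are good reasons to expect interactions to matter. In softening and stick-slip bundles, load sharing sets the burst exponent, typically to $5/2$ [6,7]. For a single element pulled through random thresholds by a spring, the spring cuts off the avalanches [8]. Moreover, a sample that hardens without bound eventually becomes stiffer than any machine. We know of no earlier solution for the event statistics of the hardening bundle with redistribution.

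In this letter we obtain these statistics for a machine of arbitrary stiffness. For $N\ge2$ chains that restructure $n=k_{max}$ times each, the mean number of events of size $s$ is

$$D(s)=\frac{N-1}{s}\left[1+O\!\left(\frac{\Delta}{s}\right)\right],\qquad 3\Delta<s\le n-\Delta, \tag{1}$$

where $\Delta$ is an explicit number of order $\ln(Nn)$. We also find the joint law of the large events and the distribution at any intermediate strain. The key step is an exact identity for records of several sequences, which appears to be new. Finally we bound the effect of redistribution on all event sizes at once.

The chains stand in parallel between two rigid plates. Chain $i$ is created at the strain $\varepsilon_i^*$. These birth strains are arbitrary fixed numbers, for instance a sample from a creation profile. Strain is measured from the earliest birth, so that $N_0\ge1$ of them vanish. After $k_i$ restructurings chain $i$ carries the load $a^{k_i}\varphi_i(\varepsilon)$, where

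$$\varphi_i(\varepsilon)=(\varepsilon-\varepsilon_i^*)_+^{\alpha},\qquad a>1,\quad\alpha\ge1 .$$

We number the restructurings of a chain by $k=0,\dots,n-1$ and call $k$ the *row*. Row $k$ is triggered at the threshold strain $e_{i,k}=\varepsilon_i^*+y_{i,k}$, with independent $y_{i,k}>0$. Each step multiplies the characteristic strength by $q$, so $y_{i,k}$ is distributed as $\tau^{-k/\alpha}y_{i,0}$ with $\tau=a/q$.

The disorder may differ from chain to chain. We assume only that the thresholds have densities at most $p$ and means $\langle e_{i,k}\rangle\le\mu$. Ties then have probability zero. As in Ref. [3] we take $\tau=1$ unless stated otherwise, and we write $u_i(\varepsilon)={\rm Prob}(e_{i,0}<\varepsilon)$.

The machine is a spring of stiffness $\kappa$ in series with the sample. Equilibrium reads

$$t=T(\varepsilon)\equiv\kappa\varepsilon+\sum_j a^{k_j}\varphi_j(\varepsilon), \tag{2}$$

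where $t$ is $\kappa$ times the displacement of the traverse. For $\kappa=0$, $t$ is an imposed force. The model of Ref. [3] is the rigid limit $\kappa=\infty$.

The control parameter $t$ is raised until some chain reaches its threshold, and is then held fixed. Equilibrium is restored after each restructuring. An *event* consists of all restructurings at one value of $t$, and its size is their number. Loading stops when the strain first reaches a prescribed value $\varepsilon$. Complete loading means $\varepsilon=\infty$.

A restructuring raises $T$, so at fixed $t$ it lowers the strain and unloads the other chains. An event therefore involves a single chain, and the chain that restructures is always the one with the lowest pending threshold. The order of the restructurings is thus independent of $\kappa$. To describe it, put

$$M_{i,k}=\max_{r\le k}e_{i,r},\qquad K_i(h)=\#\{k:M_{i,k}<h\}.$$

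Let $h=e_{i,l}$ be a record of chain $i$, meaning $e_{i,l}=M_{i,l}$. Let $b$ be the row of its next record, or $b=n$ if there is none. We call the rows $l\le k<b$ a *burst* of level $h$.

Once a burst has started, its chain has the lowest pending threshold until the burst is finished. At that moment all pending thresholds are again records. By induction, bursts are completed one at a time in order of increasing level, and during a burst of level $h$ each other chain $j$ rests at $k_j=K_j(h)$. In a rigid machine each burst is one event. For finite $\kappa$ each burst begins with a new event, which we call *primary*, but the falling strain can cut the burst into several events.

The constitutive behavior follows at once. When the strain first reaches $\varepsilon$, the force is $F=\sum_i a^{K_i(\varepsilon)}\varphi_i(\varepsilon)$ for every $\kappa$. For identical chains born together and $n=\infty$, the $K_i$ are geometric, so $\langle a^{K_i}\rangle=(1-u)/(1-au)$ for $u<1/a$. This gives the pole of Ref. [3] at $u(\varepsilon_c)=1/a$.

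A finite sample nevertheless passes through $\varepsilon_c$, because each $K_i$ is finite for $u<1$. For $1/a\le u<1$,

$$\frac{\ln F}{\ln N}\longrightarrow\frac{\ln a}{\ln(1/u)}\quad\text{in probability as }N\to\infty. \tag{3}$$

The lower bound comes from ${\rm Prob}(\max_iK_i<k)=(1-u^k)^N$. The upper bound comes from Markov's inequality and $\langle(\sum_ia^{K_i})^\nu\rangle\le N\langle a^{\nu K_1}\rangle=O(N)$ for $\nu<\ln(1/u)/\ln a\le1$. This is the familiar freezing of the random energy model [9]. Beyond $\varepsilon_c$ the stiffest chains dominate the force, so redistribution is not a small perturbation there.

We now turn to the events, with $n$ finite, and begin with the rigid machine. Fix $l<m\le n$. A burst of chain $i$ starts at $l$ and contains row $m-1$ exactly when $e_{i,l}$ is the largest of its first $m$ thresholds. By exchangeability this has probability $1/m$ and is independent of all the maxima $M_{j,m-1}$.

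Let $Z_m$ be the number of chains with $M_{j,m-1}<\varepsilon$. The mean number of such bursts with level below $\varepsilon$ is $g_\infty(m)=\langle Z_m\rangle/m$, whatever $l$ is. Set $g_\infty(n+1)=0$. The mean number of bursts of size $s$ starting at $l$ is $g_\infty(l+s)-g_\infty(l+s+1)$, and the sum over $l$ telescopes to

$$D_\infty(s)=\frac1s\sum_i u_i(\varepsilon)^s,\qquad 1\le s\le n. \tag{4}$$

For one infinite sequence this is Ignatov's formula for inter-record times [10]. At complete loading Eq. (4) gives $N/s$ for every creation profile. For identical chains stopped at $\varepsilon_c$, the upper limit of integration written in Ref. [3], it gives $Na^{-s}/s$ rather than a pure power law.

For finite $\kappa$ we will show that a burst is cut near the point where its chain becomes the stiffest of the array. We first study this rule by itself. Call the chain with the smallest $M_{i,k}$ the *leader* of row $k$, since it is the first to pass that row. The other $N-1$ chains are *followers*. Delete from each burst the rows in which its chain leads. What remains is the *trimmed burst*

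$$l\le k<m^*=\min(b,K),\qquad K=\max_{j\ne i}K_j(h), \tag{5}$$

which is empty if $K\le l$.

If $Z_m\ge1$, the leader of row $m-1$ is among the $Z_m$ chains counted. Hence the mean number of trimmed bursts with level below $\varepsilon$ that start at $l$ and contain row $m-1$ is

$$g(m)=\frac{\langle(Z_m-1)_+\rangle}{m}=\frac1m\Big[\sum_iu_i^m-1+\prod_i(1-u_i^m)\Big], \tag{6}$$

again independently of $l$. We set $g(m)=0$ for $m>n$. At complete loading $g(m)=(N-1)/m$.

Much more than this equality of means is true. *At complete loading, the trimmed bursts of $N$ chains, regarded as a collection of intervals of rows, have exactly the law of the bursts of $N-1$ independent chains.*

To prove this, label each follower of row $k$ by the starting row of its current burst. Let $\Lambda_k$ be the list of these $N-1$ labels in order of chain index, and let $A_k$ be the same list without its order. The multiplicity of $l$ in $A_k$ counts the trimmed bursts that start at $l$ and contain row $k$. Thus the sequence $(A_k)$ determines the collection of intervals.

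For $N-1$ independent chains, each label is replaced by $k$ at row $k$ with probability $1/(k+1)$, independently of the other labels and of the past [11]. We show that $(A_k)$ evolves by the same rule. With $\mathbf M_k=(M_{1,k},\dots,M_{N,k})$, the induction hypothesis has two parts:

1. $(\Lambda_k,A_0,\dots,A_k)$ is independent of $\mathbf M_k$.
2. Given $A_0,\dots,A_k$, the list $\Lambda_k$ is a uniformly random ordering of $A_k$.

Both are trivial at $k=0$, where all labels vanish. Assume them at row $k-1$.

By exchangeability, the indicators that $e_{i,k}$ is a record are independent Bernoulli variables of mean $1/(k+1)$, and they are independent of $\mathbf M_k$. The followers of row $k$ are determined by $\mathbf M_k$. So the set $J$ of positions in $\Lambda_k$ that receive the new label $k$ contains each position independently with probability $1/(k+1)$. It is independent of $\mathbf M_k$ and, by part 1, of $A_0,\dots,A_{k-1}$.

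Now take a follower $i$ of row $k$ that has no record there, and let $j$ be the leader of row $k$. Then

$$M_{i,k-1}=M_{i,k}>M_{j,k}\ge M_{j,k-1}.$$

Chain $i$ was therefore a follower of row $k-1$, and it keeps its label. Which positions of $\Lambda_{k-1}$ are copied in this way depends only on $\mathbf M_{k-1}$ and the new thresholds. By parts 1 and 2, the copied labels are a uniform ordered sample without replacement from $A_{k-1}$.

Consequently, given $A_0,\dots,A_{k-1}$ and $\mathbf M_k$, the list $\Lambda_k$ has the following law: order $A_{k-1}$ at random, then overwrite each entry by $k$ independently with probability $1/(k+1)$. This law is symmetric in the positions and does not involve $\mathbf M_k$. That proves the transition rule and both parts of the hypothesis at row $k$.

The identity resembles Burke's output theorem for queues, and the method of carrying a conditional law through an induction is that of Rogers and Pitman [12].

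It remains to connect trimmed bursts with the true events. During a burst of chain $i$ with level $h=e_{i,l}$, define

$$B(e)=\kappa e+\sum_{j\ne i}a^{K_j(h)}\varphi_j(e),\qquad T_k=a^k\varphi_i(e_{i,k})+B(e_{i,k}). \tag{7}$$

The function $B$ is nondecreasing, and $T_k$ is the value of $t$ that triggers row $k$. An event that starts at row $l'$ ends at the first $k>l'$ with $T_k>T_{l'}$, or at $n$ if there is none. Here the *end* is the first row not included, and it never exceeds $b$. Put

$$R=(1+\mu+2p)N^2n^5,\qquad \Delta=\left\lceil\log_a\!\big[(N+\kappa)R^{2\alpha}\big]\right\rceil. \tag{8}$$

We call a sample *regular* if the following hold for every chain $i$:

- (a) $y_{i,k}>1/R$ and $e_{i,k}<R$ for all $k$.
- (b) $|e_{i,k}-e_{i,l}|>1/R$ for all $k\ne l$.
- (c) $T_k\notin[B(h),T_l]$ for all $k\ge l+\Delta$, where Eq. (7) is formed with $h=e_{i,l}$, whether or not this is a record.

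Each threshold violates (a) with probability at most $(p+\mu)/R$. Each pair violates (b) with probability at most $2p/R$.

For (c), condition on $h<R$ and on the other chains, which leaves $y_{i,k}$ free. The forbidden interval has length $a^l\varphi_i(h)\le a^lR^\alpha$. If two values $y<y'$ of $y_{i,k}$ both put $T_k$ inside it, then

$$a^k(y'-y)^\alpha\le a^k(y'^\alpha-y^\alpha)\le a^lR^\alpha .$$

By Eq. (8) this gives $y'-y\le1/R$, so the probability is at most $p/R$. Summing over thresholds and pairs,

$$\text{Prob(not regular)}\le\frac{(\mu+2p)Nn^2}{R}\le\frac1{Nn^3}. \tag{9}$$

In a regular sample two deterministic estimates hold.

First, a primary event cannot end at a row $k$ with $l<k<b$ and $k\le K-\Delta$. Indeed, let $j$ be the chain that attains $K$ in Eq. (5). It has already restructured, so $h>\varepsilon_j^*+1/R$ by (a). Also $e_{i,k}<h-1/R$ by (b). Since $\alpha\ge1$, we get $\varphi_j(h)-\varphi_j(e_{i,k})\ge R^{-\alpha}$. Hence

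$$B(h)-B(e_{i,k})\ge a^KR^{-\alpha}\ge a^kR^\alpha>a^k\varphi_i(e_{i,k}),$$

which says that $T_k<B(h)<T_l$.

Second, any event that starts at a row $l'$ of the burst ends no later than $k=\max(l',K)+\Delta$. If this row lies in the burst, then (a) and Eq. (8) give

$$T_k>a^kR^{-\alpha}\ge(N+\kappa)R^\alpha a^{\max(l',K)}\ge T_{l'} .$$

Otherwise the event has already ended.

These estimates account for all events:

- A primary event with $l<K$ ends at a row $m$ with $|m-m^*|\le\Delta$.
- A primary event with $l\ge K$ has size at most $\Delta$.
- Any other event starts at a row $l'>K-\Delta$, so its size is at most $2\Delta$.

By the Feller coupling, the burst sizes of one completely loaded chain are distributed as the cycle lengths of a uniform random permutation of $n$ objects [10,13]. Match each trimmed burst with its primary event, and match all remaining events with zeros. Sorting two lists does not increase their largest entrywise difference. We thus obtain the joint law of the events.

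*Let $s_1\ge s_2\ge\dots$ be the event sizes at complete loading, for any $0\le\kappa<\infty$. They can be coupled with the pooled cycle lengths $s_1^*\ge s_2^*\ge\dots$ of $N-1$ independent uniform permutations of $n$ objects, both lists padded with zeros, so that*

$${\rm Prob}\big(|s_r-s_r^*|\le2\Delta\ \text{ for all }r\big)\ge1-\frac1{Nn^3}. \tag{10}$$

For one permutation, the ranked cycle lengths divided by $n$ converge to the Poisson–Dirichlet law with parameter one. The largest has the limiting distribution function $\rho(1/x)$, where $\rho$ is Dickman's function [13]. As $n\to\infty$ with the other parameters fixed, the scaled events therefore converge to $N-1$ independent Poisson–Dirichlet partitions, pooled together. In particular

$${\rm Prob}(s_1\le xn)\to\rho(1/x)^{N-1},\qquad 0<x\le1 .$$

In a rigid machine the exponent would be $N$.

Equation (10) does not yet give $D(s)$ at an individual size, since shifts of order $\Delta$ might favor particular sizes. A symmetry rules this out. For a trimmed burst with $m^*-l>\Delta$, define $\tilde m$ as the smallest of three rows: $n$, $m^*+\Delta$, and the first $k\ge m^*-\Delta$ with $T_k>B(h)$.

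Suppose the sample is regular and $m^*-l>2\Delta$. By (c), the conditions $T_k>B(h)$ and $T_k>T_l$ agree for all $k\ge m^*-\Delta$. Since the true end $m$ lies within $\Delta$ of $m^*$, it follows that $\tilde m=m$. So for $s>3\Delta$, the number of events of size $s$ in a regular sample equals the number of trimmed bursts with $\tilde m-l=s$. Both counts are at most $Nn$ in any sample. By Eq. (9) their means differ by at most $n^{-2}$.

Let $W(l,m^*,d)$ be the mean number of trimmed bursts with level below $\varepsilon$, start $l$, end $m^*$ and $\tilde m=m^*+d$, where $|d|\le\Delta$. Exchange $e_{i,l}$ with $e_{i,l'}$ for some $l'<m^*-\Delta$. This preserves the law of the disorder and moves the start of the burst to $l'$. It changes neither $h$, $B$, $m^*$ nor $\tilde m$. Hence $W=W(m^*,d)$ does not depend on $l$ in the range $0\le l<m^*-\Delta$. By Eq. (6),

$$\sum_dW(m^*,d)=g(m^*)-g(m^*+1).$$

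For given $m^*$ and $d$, the size $s$ requires $l=m^*+d-s$. This value is automatically below $m^*-\Delta$, and it is admissible exactly when $m^*\ge s-d$. The mean count is therefore $\sum_{d}\sum_{m^*\ge s-d}W(m^*,d)$. It includes all terms with $m^*\ge s+\Delta$ and none with $m^*<s-\Delta$. Telescoping once more yields the main result.

*For every $0\le\kappa<\infty$, every final strain and $3\Delta<s\le n$,*

$$g(s+\Delta)-n^{-2}\ \le\ D(s)\ \le\ g(s-\Delta)+n^{-2}, \tag{11}$$

*with $g$ given by Eq. (6).* At complete loading this is Eq. (1), with an absolute constant in the error term.

Some lower limit on $s$ is necessary. In a regular sample each event contains at most $2\Delta$ of the $n$ leading rows, so complete loading produces at least $n/2\Delta$ events. The mean number of bursts is at most $N(1+\ln n)$. For large $n$ the leaders thus create an excess of small events.

We now bound this excess in a form suited to large arrays, *for any $\tau$*. Let $f_{i,k}$ be the density of $e_{i,k}$, and suppose that $c=\max\{1,\sup_{i,k,e}ef_{i,k}(e)\}$ is finite.

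Consider the moment in a burst of level $h$, started at row $l$, when chain $i$ has just reached the state $k_i=k$. Let $\varepsilon'\le h$ be the equilibrium strain. Since $t$ has not decreased since the burst began,

$$T(\varepsilon')\ge(1-w)T(h),\qquad w=\frac{(a^k-a^l)\varphi_i(h)}{T(h)} .$$

The function $T$ is convex and $T(0)=0$, so $T(\varepsilon')\le(\varepsilon'/h)T(h)$. Therefore $\varepsilon'\ge(1-w)h$.

The burst is cut at row $k$ only if the fresh threshold falls between $\varepsilon'$ and $h$. For $w\le1/2$ this has conditional probability at most $-c\ln(1-w)\le2cw$. For $w>1/2$ the bound $2cw$ is trivial.

To sum these probabilities, introduce

$$\Phi=\ln\sum_ja^{k_j}\,\big(1-\varepsilon_j^*/h\big)_+^\alpha .$$

This quantity never decreases when $h$ grows or a chain restructures. It stays between $\ln N_0$ and $\ln(Na^n)$. Using $\ln(x'/x)\ge(x'-x)/x'$, the restructuring just made raised it by

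$$\delta\Phi\ \ge\ \Big(1-\frac1a\Big)\frac{a^k\varphi_i(h)}{\sum_ja^{k_j}\varphi_j(h)}\ \ge\ \frac{1-1/a}{1-a^{-n}}\;w .$$

The sum of $w$ over the whole loading history is thus bounded deterministically, and this bounds the mean number of cuts. A burst cut $r\ge1$ times changes the histogram of sizes by at most $r+2\le3r$ entries. *For every $\tau$, $\kappa$ and final strain we conclude that*

$$\sum_{s=1}^n\big|D(s)-D_\infty(s)\big|\ \le\ 6c\,(1-a^{-n})\,\frac{a}{a-1}\,\ln\frac{a^nN}{N_0}, \tag{12}$$

where $D_\infty$ is the distribution in the rigid machine at the same $\tau$.

When all chains are born together, the right side is at most $6can$, *independently of $N$*. The distribution per chain then differs from the rigid one by $O(n/N)$. At $\tau=1$ and fixed $N$, the lower bound of $n/2\Delta$ events shows that the order $n$ is optimal up to a logarithm.

The reduction from $N$ to $N-1$ also extends to $\tau\ne1$ when the $y_{i,0}$ follow Fréchet laws with a common shape exponent larger than one. A negative power of each $y_{i,k}$ is then exponentially distributed. Each record indicator is consequently independent of the running maximum, with a probability that is the same for all chains [14]. The induction above goes through with this probability in place of $1/(k+1)$.

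The comparison with the true events used only independence and the bounds $p$ and $\mu$. For $\tau\ne1$ these enlarge $\Delta$ by at most $1+2n|\ln\tau|/\ln a$. Equation (10) therefore holds with the $s_r^*$ taken from $N-1$ independent chains at the same $\tau$. It is informative when $|\ln\tau|\ll\ln a$.

We close with the experiment of Ref. [3], which was fitted with $N=784$ and $a=1.01$. For $a$ so close to one, the value of $\Delta$ in Eq. (8) exceeds any realistic chain length, so Eqs. (4) and (12) are the relevant results.

If identical chains are loaded to $\varepsilon_c$, the law $a^{-s}/s$ mimics a steeper power. A least-squares line through it, with $\ln s$ uniformly weighted over $1\le s\le100$, has the exponent

$$1+\frac{{\rm Cov}(s,\ln s)}{{\rm Var}(\ln s)}\,\ln a\approx1+16.4\ln a\approx1.16 .$$

This is close to the measured $1.15\pm0.05$. The agreement is only suggestive, since neither the final value of $u$ nor the amplitude of a single restructuring is known.

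Our results concern global load sharing through rigid plates, and short-range redistribution remains open. Within this setting, the exponent one is not evidence that the chains are independent. It persists under full load sharing, because the stiffest chain takes up the load and imposes the strain on the other $N-1$.
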